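\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diff}[1]{{\rm Diff}({\mathbb C}^{#1},0)}
\newcommand{\diffh}[1]{\widehat{\rm Diff}({\mathbb C}^{#1},0)}
\newcommand{\K}{\hat{K}_{n}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[The optimal bound for the derived length]
{The optimal bound for the derived length of solvable groups of local diffeomorphisms}
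\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 37F75, 20F16; Secondary: 20F14, 32H50, 14E07}
\maketitle

\section*{Abstract}
We prove that a solvable group of local complex analytic, or formal, diffeomorphisms in $n$ variables has derived length at most $2n+1$. This bound is optimal for every $n\geq 2$. It was previously known for $n\leq 5$. The proof relies on a bound for finite solvable groups acting on line bundles over rationally connected varieties.

\section{Introduction}

By a theorem of Zassenhaus, the soluble length (or derived length) $l(G)$ of a solvable linear group of degree $n$ cannot exceed a constant that depends only on $n$. Newman \cite{Newman} computed the optimal constant $\rho(n)$, and also the optimal constant $\sigma(n)$ for completely reducible groups. Both grow like $5\log_{9}n$.

The same question makes sense for the group $\diff{n}$ of germs of biholomorphisms at the origin of $\C^{n}$ and for its formal completion $\diffh{n}$. Denote by $\psi(n)$ the largest soluble length of a solvable subgroup of $\diff{n}$. The value $\psi(1)=2$ is classical (see \cite{IY}). Martelo and Rib\'on \cite{MR} proved
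\[ \psi(n)\leq 2n-1+\rho(n) \]
and found the optimal bounds $2n$, $2n-1$ and $n$ for connected, unipotent and nilpotent groups respectively. Later Rib\'on \cite{Ribon} replaced $\rho$ with $\sigma$ in this inequality, showed $\psi(n)\geq 2n+1$ for $n\geq2$, and proved that equality holds for $2\leq n\leq 5$. To our knowledge no other value of $\psi$ has been determined (cf. the introduction of \cite{FH}). We remove the restriction on the dimension.

\begin{teo}
\label{teo:main}
Let $G\subset\diffh{n}$ be a solvable group. Then $l(G)\leq 2n+1$. Moreover for any $n\geq2$ the length $2n+1$ is attained by a subgroup of $\diff{n}$. In particular $\psi(n)=2n+1$ for any $n\geq 2$.
\end{teo}

The new part of the theorem is the upper bound for $n\geq6$, although the proof works for every $n$. As observed in \cite{Ribon}, such a bound has a global consequence, obtained by complexifying the germs at a fixed point.

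\begin{cor}
Let $G$ be a solvable group of real analytic diffeomorphisms of a connected manifold of dimension $n$. If $G$ has a global fixed point then $l(G)\leq 2n+1$.
\end{cor}

The case of connected groups is a problem about Lie algebras of vector fields \cite{MR,MP}. The difficulty in the general case is the action of the finite subgroups of $G$ on fields of first integrals. Rib\'on describes this action when the transcendence degree is at most $1$, and this is the origin of the hypothesis $n\leq 5$ in \cite{Ribon}. The next theorem allows us to control it in any transcendence degree.

\begin{teo}
\label{teo:fin}
Let $L$ be the function field of a rationally connected complex variety of dimension at most $d$, and let $W$ be a one-dimensional vector space over $L$. Let $H$ be a finite solvable group acting semilinearly and faithfully on $W$. Then $l(H)\leq 2d+2$.
\end{teo}

The case $W=L$ bounds the length of the finite solvable subgroups of the Cremona group of rank $d$. For the plane Cremona group the optimal value is $4$, by a theorem of Furter and Hed\'en \cite{FH}. Theorem \ref{teo:fin} is optimal for $d=1$; we do not claim that it is optimal for larger $d$.

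Let us outline the proofs. In section \ref{sec:lie} we write the algebraic closure of $G$, introduced in \cite{MR}, as a semidirect product of a unipotent group and a reductive group. Section \ref{sec:lin} contains the estimates for linear groups. Theorem \ref{teo:fin} is proved in section \ref{sec:fin}. It uses a theorem of Koll\'ar and Zhuang \cite{KZ} on abelian $p$-groups, which builds on work of Haution \cite{Haution1}, together with a bound for arbitrary $p$-groups that we derive from the Riemann--Roch theorem. In section \ref{sec:sol} we descend along a chain of ideals of vector fields, spending two derived groups for each dimension. The use of first integrals and of the adjoint action in this descent comes from \cite{MR,Ribon}. By taking initial forms we turn the fields of first integrals into unirational fields, to which theorem \ref{teo:fin} applies. Section \ref{sec:exa} provides examples of length $2n+1$.

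\section{Notations}

We denote by $G^{(j)}$ the derived series of a group $G$, with $G^{(0)}=G$, and by $l(G)$ the least $j$ such that $G^{(j)}$ is trivial. The descending central series is $\gamma_{1}G=G$, $\gamma_{j+1}G=[G,\gamma_{j}G]$. We have $[\gamma_{i}G,\gamma_{j}G]\subset\gamma_{i+j}G$ and $G^{(j)}\subset\gamma_{2^{j}}G$. A \emph{section} of a group is a quotient of a subgroup.

Let $W\neq0$ be a vector space over a field $L\supset\C$. A \emph{semilinear action} of $G$ on $W$ consists of an action on $L$ by $\C$-automorphisms and an additive action on $W$ such that $g(fw)=g(f)g(w)$ for all $g\in G$, $f\in L$, $w\in W$. An element that acts trivially on $W$ acts trivially on $L$.

Let $\gm$ be the maximal ideal of $\C[[x_{1},\dots,x_{n}]]$ and let $\K$ be the field of fractions of this ring. We identify $\diffh{n}$ with the group of $\C$-automorphisms of $\C[[x_{1},\dots,x_{n}]]$ by setting $\varphi\cdot f=f\circ\varphi^{-1}$. Vector fields with coefficients in $\K$ are regarded as derivations of $\K$. They form a $\K$-vector space of dimension $n$, on which $\diffh{n}$ acts semilinearly by $\varphi\cdot X=\varphi X\varphi^{-1}$. The $\K$-span of a set $\gh$ of vector fields is denoted by $\K\gh$.

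A formal diffeomorphism $\varphi$, or a formal vector field $X$ vanishing at $0$, induces a linear map $\varphi_{k}$, or $X_{k}$, of $\gm/\gm^{k+1}$. We call $X$ \emph{nilpotent} if $X_{1}$ is nilpotent. In that case every $X_{k}$ is nilpotent and $\exp(X)=\sum_{j\geq 0}X^{j}/j!$ converges in the Krull topology to an element of $\diffh{n}$.

For a nonzero power series $a$ let $\nu(a)$ be its order and $\ini(a)$ its homogeneous part of lowest degree. We extend these notions to $\K^{*}$ by $\nu(a/b)=\nu(a)-\nu(b)$ and $\ini(a/b)=\ini(a)/\ini(b)$. A formal diffeomorphism $\varphi$ preserves $\nu$ and satisfies $\ini(\varphi\cdot f)=(j^{1}\varphi)\cdot\ini(f)$.

\section{Lie algebras of solvable groups}
\label{sec:lie}

Let $G\subset\diffh{n}$ be a solvable group. Denote by $G_{k}$ the Zariski closure of $\{\varphi_{k}:\varphi\in G\}$ in $GL(\gm/\gm^{k+1})$. The natural maps $\pi_{k}:G_{k+1}\to G_{k}$ are surjective and have unipotent kernel. The group $\varprojlim G_{k}$ contains $G$ and has the same soluble length (section 3 of \cite{MR}). Thus we can suppose $G=\varprojlim G_{k}$, and we do so in this section and in section \ref{sec:sol}.

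Let $U_{k}$ be the unipotent radical of $G_{k}$ and $\gu_{k}$ its Lie algebra. We have $U_{k+1}=\pi_{k}^{-1}(U_{k})$. Denote $U=\varprojlim U_{k}$ and $\gu=\varprojlim\gu_{k}$. Then $\gu$ is a $G$-invariant Lie algebra of nilpotent formal vector fields and $\exp:\gu\to U$ is a bijection. The algebra $\gu$ is solvable, since the length of $\gu_{k}$ equals $l(U_{k})\leq l(G)$ for any $k$.

\begin{lem}
\label{lem:levi}
We have $G=U\rtimes R$ for a subgroup $R$ with the following properties.
\begin{enumerate}
\item The image $R_{k}$ of $R$ in $G_{k}$ is an algebraic group and the maps $\pi_k:R_{k+1}\to R_{k}$ are isomorphisms. Thus we can regard $R$ as an algebraic group.
\item The group $R_{k}$ is completely reducible and its elements are semisimple.
\item There is an increasing sequence of finite subgroups of $R$ whose union is Zariski dense.
\end{enumerate}
\end{lem}

\begin{proof}
A complex linear algebraic group, connected or not, is the semidirect product of its unipotent radical and a completely reducible algebraic subgroup \cite{Mostow}. Choose such a subgroup $R_{1}$ of $G_{1}$. Given $R_{k}$, the unipotent radical of $\pi_{k}^{-1}(R_{k})$ is $\ker\pi_{k}$. Hence $\pi_{k}^{-1}(R_{k})$ contains a completely reducible algebraic subgroup $R_{k+1}$ that is mapped isomorphically onto $R_{k}$. We obtain $G_{k}=U_{k}\rtimes R_{k}$ for any $k$ and we define $R=\varprojlim R_{k}$.

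The identity component $T$ of $R$ is solvable and reductive, so it is a torus. Any element of $R$ has a power in $T$ and is therefore semisimple. There is a finite subgroup $F$ with $R=TF$ (lemme 5.11 of \cite{BS}). The groups $\{t\in T:t^{m!}=1\}F$, $m\geq 1$, satisfy (3).
\end{proof}

\begin{defi}
An ideal $\gh$ of $\gu$ is \emph{saturated} if it is $G$-invariant and $\gh=\gu\cap\K\gh$. We denote $d(\gh)=n-\dim_{\K}\K\gh$. The image of $\gh$ in $\gu_{k}$ is denoted by $\gh_{k}$.
\end{defi}

\begin{lem}
\label{lem:sat}
Let $\gh$ be a saturated ideal, $X,Y\in\gu$ and $\eta\in G$.
\begin{enumerate}
\item We have $X\in\gh$ if and only if $X_{k}\in\gh_{k}$ for any $k$.
\item The set $\exp(\gh)$ is a normal subgroup of $G$.
\item If $[X,Y]\in\gh$ (resp. $\eta\cdot X-X\in\gh$) then $\exp(X)$ commutes with $\exp(Y)$ (resp. with $\eta$) modulo $\exp(\gh)$.
\end{enumerate}
\end{lem}

\begin{proof}
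Let $Y_{1},\dots,Y_{q}\in\gh$ be a base of $\K\gh$. Then $\gh$ is defined in $\gu$ by the equation $Y_{1}\wedge\dots\wedge Y_{q}\wedge X=0$. So it is closed in the Krull topology, which is (1). It follows that $\exp(\gh)=\varprojlim\exp(\gh_{k})$. Now (2) and (3) follow from the corresponding properties of the $G_{k}$-invariant ideal $\gh_{k}$ of the Lie algebra of the unipotent group $U_{k}$.
\end{proof}

\section{Soluble lengths of linear groups}
\label{sec:lin}

We use two classical theorems. The first is a weak form of the estimates of Newman \cite{Newman}; for finite groups see also theorem 3.9 of \cite{MW}.

\begin{teo}
\label{teo:newman}
A completely reducible solvable linear group of degree $k$, over any field, has soluble length at most $2\log_{2}(2k)$. A solvable permutation group of degree $m$ has soluble length at most $m-1$.
\end{teo}

\begin{teo}[Suprunenko, chapter V of \cite{Suprunenko}; see also section 2.5 of \cite{Short}]
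\label{teo:sup}
Let $\Gamma_{0}$ be a maximal solvable subgroup of $GL(k,\F_{p})$ that is irreducible and primitive. There are a factorization $k=ae$ and normal subgroups $A\subset E\subset B$ of $\Gamma_{0}$ such that
\begin{itemize}
\item $A$ is cyclic of order $p^{a}-1$, its centralizer is $B$, and $\Gamma_{0}/B$ is cyclic;
\item every prime divisor of $e$ divides $p^{a}-1$;
\item if $e=1$ then $A=B$;
\item if $e$ is prime then $A$ is the center of $E$, we have $E/A\simeq\F_{e}^{2}$, and conjugation on $E/A$ embeds $B/E$ in $SL(2,\F_{e})$.
\end{itemize}
\end{teo}

\begin{lem}
\label{lem:small}
Let $\Gamma\subset GL(k,\F_{p})$ be an irreducible solvable group.
\begin{enumerate}
\item If $p=k=3$, or if $p=2$ and $k\leq5$, then $l(\Gamma)\leq3$.
\item Suppose $p=2$, $k\leq 2d$ and $l(\Gamma)\geq d+2$. Then $d\in\{3,4\}$, $k=6$, $l(\Gamma)\leq6$ and $\Gamma^{(2)}/\Gamma^{(3)}$ is a $2$-group.
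\end{enumerate}
\end{lem}

\begin{proof}
Let $p=k=3$. If $\Gamma$ is imprimitive then it is monomial and $l(\Gamma)\leq3$. Otherwise theorem \ref{teo:sup} applies with $e=1$, since $3$ does not divide $3^{a}-1$, and $\Gamma$ is metabelian.

Let $p=2$. We have $2\log_{2}(4d)<d+2$ for $d\geq9$. By theorem \ref{teo:newman} we can therefore suppose $2\leq k\leq16$. The group $\Gamma$ is contained in a wreath product $\Gamma_{0}\wr\Sigma$, where $\Sigma$ is a solvable permutation group of degree $m$, the group $\Gamma_{0}\subset GL(k_{0},\F_{2})$ is as in theorem \ref{teo:sup}, and $k=k_{0}m$. We have $k_{0}\geq2$, since a permutation module of dimension $k\geq2$ is reducible. Moreover $l(\Gamma)\leq l(\Gamma_{0})+m-1$.

Write $k_{0}=ae$. The number $e$ is odd. If $e>1$ then $a\geq2$ and $e\leq 7$. The values $e=5$ and $e=7$ require $a\geq4$ and $a\geq3$ respectively, so they are excluded by $k\leq16$. Thus either $e=1$, or $e=3$ and $a$ is even.

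If $e=1$ then $\Gamma_{0}$ is metabelian and $l(\Gamma)\leq m+1\leq k/2+1$. This proves (1), and shows that $e=3$ in the situation of (2). In that situation $k\in\{6,12\}$ and
\[ l(\Gamma_{0})\leq 1+l(SL(2,\F_{3}))+l(E)=6 . \]
If $k=12$ then $m\leq2$ and $l(\Gamma)\leq7\leq d+1$, contrary to the hypothesis. Hence $k=6$, $m=1$, $a=2$ and $l(\Gamma)\leq6$. We deduce $d\in\{3,4\}$.

The group $E$ is non-abelian of order $27$ and $A=E^{(1)}$. Denote $\Delta=\Gamma^{(2)}\subset B^{(1)}$ and $E_{0}=\Delta\cap E$. Then $\Delta/E_{0}$ embeds in the quaternion group $SL(2,\F_{3})^{(1)}$, and $\Delta$ is not metabelian since $l(\Gamma)\geq5$. If $E_{0}\subset A$ then $E_{0}$ is central in $\Delta$ and $\Delta\simeq E_{0}\times\Delta/E_{0}$ is metabelian. If the image of $E_{0}$ in $E/A$ is a line then $E_{0}$ is abelian. Moreover $\Delta/E_{0}$ has order at most $2$, because it preserves that line, and again $\Delta$ is metabelian. Therefore $E_{0}=E$ and $\Delta\neq E$. It follows that $\Delta/E$ contains $-Id$, and so $E\subset\Delta^{(1)}A$. Since $A=E^{(1)}\subset\Delta^{(1)}$, the group $\Delta/\Delta^{(1)}$ is a quotient of the $2$-group $\Delta/E$.
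\end{proof}

The next lemma improves on the linear estimates by using that the linear group sits deep in the derived series of a larger group.

\begin{lem}
\label{lem:semi}
Let $G$ be a solvable group acting semilinearly on a vector space $W$ of dimension $r\geq2$ over a field $\M\supset\C$. Suppose that $G^{(k)}$ acts trivially on $\M$ for some $k\geq2$. Then $G^{(k+2r-2)}$ acts trivially on $W$.
\end{lem}

\begin{proof}
Denote $c(1)=1$ and $c(r)=2r-2$ for $r\geq2$. We show by induction on $r\geq1$ that $G^{(k+c(r))}$ acts trivially. The case $r=1$ is clear. If $W$ has a proper invariant subspace $W_{1}\neq0$ then $G^{(k+c(r-1))}$ acts trivially on $W_{1}$ and on $W/W_{1}$. Its image in $GL(W)$ is abelian, and we conclude since $c(r-1)+1\leq c(r)$.

Suppose that there is no such subspace. Let $N$ be the image of $G^{(k)}$ in $GL(W)$. The sum of the simple $N$-submodules of $W$ is $G$-invariant. Hence $N$ is completely reducible over $\M$, and also over its algebraic closure $\overline{\M}$. If $r\geq4$ then $l(N)\leq2\log_{2}(2r)\leq2r-2$. Let $r\in\{2,3\}$. If $N$ is reducible over $\overline{\M}$ then $l(N)\leq1$ for $r=2$ and $l(N)\leq4$ for $r=3$. If $N$ is irreducible and imprimitive over $\overline{\M}$ then it is monomial and $l(N)\leq r$. In all these cases $l(N)\leq 2r-2$.

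There remains the case where $N$ is primitive over $\overline{\M}$. Its center $Z(N)$ consists of scalars. By the classification of primitive solvable groups of degrees $2$ and $3$ \cite{Blichfeldt,Suprunenko}, the quotient $N/Z(N)$ is $A_{4}$ or $S_{4}$ if $r=2$, and one of the Hessian groups of order $36$, $72$ or $216$ if $r=3$. Each of these groups has a unique minimal normal subgroup $E\simeq\F_{r}^{2}$, which is its own centralizer. The group $G$ acts on $E$ by conjugation, and $l(GL(2,\F_{r}))=2r-2$. Hence for $m=\max(k,2r-2)$ the image of $G^{(m)}$ in $N/Z(N)$ lies in $E$. Thus $G^{(m+2)}$ acts trivially on $W$. Finally $m+2\leq k+2r-2$, since $k\geq2$ and $r\geq 2$.
\end{proof}

\section{Soluble lengths of finite groups}
\label{sec:fin}

This section is devoted to theorem \ref{teo:fin}. Let $L$ be the function field of a rationally connected complex variety. Any subfield of $L$ containing $\C$ is again of this kind. A finite group of $\C$-automorphisms of $L$ acts regularly on some smooth projective model $X$ of $L$, by equivariant resolution of singularities. We have $\chi(X,{\mathcal O}_{X})=1$ (see chapter IV of \cite{Kollar}).

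\begin{defi}
We denote by ${\mathcal F}_{d}$ the class of finite groups $H$ that have a faithful semilinear action on a line $W$ over a field $L$ as in theorem \ref{teo:fin}. Given such an action, we denote by $C$ the kernel of the action of $H$ on $L$. Given a prime $p$ we denote $\delta=\lfloor d/(p-1)\rfloor$.
\end{defi}

The group $C$ acts on $W$ by complex roots of unity, so it is central in $H$.

\begin{lem}
\label{lem:sec}
Any section of a group in ${\mathcal F}_{d}$ belongs to ${\mathcal F}_{d}$.
\end{lem}

\begin{proof}
The statement is clear for subgroups. Let $N$ be a normal subgroup of $H\in{\mathcal F}_{d}$ and write $W=L\tau$. The group $H$ acts faithfully on the graded ring $\bigoplus_{j\in\Z}W^{\otimes j}=L[\tau,\tau^{-1}]$. The ring of $N$-invariants is graded and its nonzero homogeneous elements are invertible. It contains $\prod_{h\in N}h(\tau)$, which has positive degree. So it equals $L^{N}[\tau_{1},\tau_{1}^{-1}]$ for a homogeneous element $\tau_{1}$ of positive degree. Its field of fractions is $L(\tau)^{N}$, on which $H/N$ acts faithfully. Hence $H/N$ acts faithfully on the line $L^{N}\tau_{1}$.
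\end{proof}

\begin{pro}[Koll\'ar--Zhuang]
\label{pro:kz}
Let $H\in{\mathcal F}_{d}$ and let $B$ be an abelian $p$-group that is a section of $H/C$. Then $B$ has a subgroup of index at most $p^{\delta}$ generated by at most $d$ elements. Consequently the numbers $r_{j}=\dim_{\F_{p}}(p^{j}B/p^{j+1}B)$ satisfy
\begin{equation}
\label{equ:rank}
\sum_{j\geq0}\max(r_{j}-d,0)\leq\delta .
\end{equation}
\end{pro}

\begin{proof}
Write $B=H_{1}/H_{2}$ with $H_{2}\subset H_{1}\subset H/C$. Then $B$ acts faithfully on a smooth projective model $X$ of $L^{H_{2}}$. By proposition 8 of \cite{KZ}, an abelian $p$-group acting on a smooth projective variety $X$ with $\chi(X,{\mathcal O}_{X})=1$ has a subgroup $B'$ of index at most $p^{\dim X/(p-1)}$ with a fixed point. The group $B'$ acts faithfully on the tangent space at that point, so it has at most $d$ generators. Thus $p^{j}B'/p^{j+1}B'$ has dimension at most $\min(r_{j},d)$. Comparing the orders of $B$ and $B'$ gives (\ref{equ:rank}).
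\end{proof}

The fixed point argument of \cite{KZ} does not extend to non-abelian groups (see the example at the end of section 3 of that paper). We bound degrees of representations instead of sizes of orbits. The idea is related to the work of Karpenko and Merkurjev on essential dimension \cite{KM}. Haution \cite{Haution2} has obtained results on the derived length of groups acting on varieties that have a Chern number prime to $p$.

\begin{pro}
\label{pro:pgr}
Let $S\in{\mathcal F}_{d}$ be a $p$-group. Then $l(S)\leq\delta+1$.
\end{pro}

\begin{proof}
We can suppose $S\neq\{1\}$. Choose an element $z$ of order $p$ that is central in $S$ and belongs to the last nontrivial derived group of $S$. If $z\in C$ we define $(L',W')=(L,W)$. Otherwise we define $L'$ as the fixed field of $z$ in $L$, and $W'\subset L$ as an eigenspace of $z$ with eigenvalue different from $1$. In both cases $S$ acts semilinearly on the line $W'$ over $L'$, and $z$ acts trivially on $L'$ and by a primitive $p$th root of unity $\zeta$ on $W'$.

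Let $X$ be a smooth projective model of $L'$ on which $S$ acts, and denote $m=\dim X\leq d$. The orbit of a nonzero vector of $W'$ generates a coherent subsheaf of the constant sheaf $W'$. Its double dual ${\mathcal L}$ is an $S$-linearized line bundle. The element $z$ acts trivially on $X$ and by $\zeta$ on ${\mathcal L}$.

Let $q$ be the least degree of an irreducible complex representation of $S$ in which $z$ acts by $\zeta$. All these degrees are powers of $p$, so $q$ divides the dimension of any representation in which $z$ acts by $\zeta$. If ${\mathcal E}$ is a tensor product of exterior powers of $T_{X}$ then the spaces $H^{i}(X,{\mathcal L}\otimes{\mathcal E})$ are representations of this type. Hence $q$ divides $\chi(X,{\mathcal L}\otimes{\mathcal E})$. Consider the virtual bundles
\[ \xi_{i}=\sum_{j=0}^{i}(-1)^{i-j}\binom{m-j}{i-j}\Lambda^{j}T_{X}, \qquad 1\leq i\leq m . \]
If $t_{1},\dots,t_{m}$ are the Chern roots of $T_{X}$ then the Chern character of $\xi_{i}$ is the $i$th elementary symmetric function of $e^{t_{1}}-1,\dots,e^{t_{m}}-1$. It equals $c_{i}(X)$ plus terms of higher degree. For $i_{1}+\dots+i_{s}=m$ the Hirzebruch--Riemann--Roch theorem gives
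\[ \chi(X,{\mathcal L}\otimes\xi_{i_{1}}\otimes\dots\otimes\xi_{i_{s}})=\int_{X}c_{i_{1}}(X)\cdots c_{i_{s}}(X). \]
Thus $q$ divides every Chern number of $X$.

The denominator of the $m$th Todd polynomial is $\mu=\prod_{\ell}\ell^{\lfloor m/(\ell-1)\rfloor}$, where $\ell$ runs over the primes (lemma 1.7.3 of \cite{Hirzebruch}). So $\mu=\mu\,\chi(X,{\mathcal O}_{X})$ is an integer combination of Chern numbers. We deduce $q=p^{b}$ with $b\leq\delta$.

An irreducible representation of $S$ of degree $p^{b}$ is monomial. Its image has a normal abelian subgroup whose quotient is a $p$-group of permutations of $p^{b}$ letters. The Sylow $p$-subgroups of $S_{p^{b}}$ have soluble length $b$, so this image has length at most $b+1$. Since $z$ acts nontrivially in one such representation, we obtain $l(S)\leq b+1\leq\delta+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo:fin}]
If $d=0$ then $H=C$ is abelian. Let $d\geq1$ and suppose that $H\in{\mathcal F}_{d}$ is a solvable group of least order with $l(H)>2d+2$. Its proper quotients have length at most $2d+2$ by lemma \ref{lem:sec}. So $H$ has a unique minimal normal subgroup, and its Fitting subgroup $P$ is a $p$-group for some prime $p$. Since $H$ is solvable, $P$ contains its own centralizer. In particular $C\subset P$.

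Let $\Phi(P)$ be the Frattini subgroup of $P$. The $\F_{p}$-vector space $V=P/C\Phi(P)$ has dimension at most $d+\delta$ by prop. \ref{pro:kz}. Let $\Gamma_{1},\Gamma_{2},\dots$ be the irreducible linear groups induced by $H$ on the composition factors of the $H$-module $V$. Consider an element of order prime to $p$ in the kernel of $H\to\prod\Gamma_{i}$. It acts trivially on $V$ and on $C$, hence on $P/\Phi(P)$, hence on $P$ by Burnside's theorem. So it is trivial. The kernel is therefore a normal $p$-subgroup containing $P$, and
\[ H/P\hookrightarrow\textstyle\prod_{i}\Gamma_{i}. \]
We have $l(P)\leq\delta+1$ by prop. \ref{pro:pgr}. Thus one of the groups $\Gamma_{i}$, say $\Gamma_{1}$, satisfies
\begin{equation}
\label{equ:long}
l(\Gamma_{1})\geq2d+2-\delta .
\end{equation}

Suppose that $p$ is odd. Then $\delta\leq d/2$. If $d\neq2$ then theorem \ref{teo:newman} gives
\[ l(\Gamma_{1})\leq2\log_{2}(3d)<\tfrac{3d}{2}+2\leq2d+2-\delta , \]
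a contradiction. If $d=2$ then $l(\Gamma_{1})\geq5$, so the degree of $\Gamma_{1}$ is at least $3$ by theorem \ref{teo:newman}. This forces $p=3$ and $\Gamma_{1}\subset GL(3,\F_{3})$, contradicting lemma \ref{lem:small}.

Hence $p=2$ and $\delta=d$. By (\ref{equ:long}) and lemma \ref{lem:small} we have $d\in\{3,4\}$ and $\Gamma_{1}$ has degree $6$. The remaining groups $\Gamma_{i}$ have degree at most $2$, so they are metabelian. It follows that $H^{(2)}P/P\simeq\Gamma_{1}^{(2)}$. By lemma \ref{lem:small} we obtain that $H^{(6)}\subset P$ and that $H^{(2)}/H^{(3)}$ is a $2$-group.

Let $J$ be the subgroup generated by the elements of odd order of $H^{(2)}$. It is normal in $H$ and contained in $H^{(3)}$. The $2$-group $H^{(2)}/J$ has length at most $d+1$ by lemma \ref{lem:sec} and prop. \ref{pro:pgr}. Since $d+3\geq6$ we obtain
\begin{equation}
\label{equ:q}
H^{(d+3)}\subset Q:=J\cap P .
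\end{equation}
Denote $Q_{i}=(\gamma_{i}Q)C/C$ and $s=d-2\in\{1,2\}$. Below, composition factors are taken with respect to the action of $H$ by conjugation. Call a composition factor of $P/C$ \emph{large} if $J$ acts nontrivially on it. As $J\subset H^{(3)}$, a large factor has dimension at least $6$ by lemma \ref{lem:small}.

\smallskip
\emph{Claim 1. If $Q_{i+1}$ is nontrivial then $Q_{i}/Q_{i+2}$ has a large factor.}

Otherwise the elements of odd order of $J$ act trivially on all composition factors of the $2$-group $Q_{i}/Q_{i+2}$, and hence on this group. Then so do $J$ and its subgroup $Q$. This means $Q_{i+1}=Q_{i+2}$. Since $Q$ is nilpotent, $Q_{i+1}$ is trivial.

\smallskip
\emph{Claim 2. An abelian $H$-invariant section $B$ of $P/C$ with at least $s$ large factors has exactly $s$ composition factors.}

Denote $B_{j}=2^{j}B/2^{j+1}B$ and $r_{j}=\dim B_{j}$. The $H$-module $B_{j+1}$ is a quotient of $B_{j}$. We have $r_{j}\leq2d<12$ by (\ref{equ:rank}), so each $B_{j}$ has at most one large factor. Hence each of $B_{0},\dots,B_{s-1}$ has one, and $r_{0},\dots,r_{s-1}\geq6$. Since $s(6-d)=d$ for $d\in\{3,4\}$, inequality (\ref{equ:rank}) forces $r_{0}=\dots=r_{s-1}=6$ and $r_{s}\leq d$. So $B_{0},\dots,B_{s-1}$ are irreducible. The module $B_{s}$ is a proper quotient of $B_{s-1}$ and therefore vanishes. This proves the claim.

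\smallskip
Suppose that $Q_{4s-1}$ is nontrivial. Then the abelian group $Q_{2s}/Q_{4s}$ has at least $2s$ composition factors. At least $s$ of them are large, by claim 1 applied to $i=2s,2s+2,\dots,4s-2$. This contradicts claim 2. Thus $\gamma_{4s-1}Q\subset C$, and $\gamma_{4s}Q$ is trivial because $C$ is central. As $4s=2^{d-1}$ we get $l(Q)\leq d-1$. Now (\ref{equ:q}) implies $l(H)\leq2d+2$, a contradiction.
\end{proof}

\section{Soluble lengths of groups of diffeomorphisms}
\label{sec:sol}

We return to the solvable group $G=U\rtimes R$ of section \ref{sec:lie}. The upper bound in theorem \ref{teo:main} is a consequence of the following result.

\begin{pro}
\label{pro:desc}
Let $\gh$ be a saturated ideal of $\gu$. Then
\[ G^{(2d(\gh)+1)}\subset\exp(\gh)R . \]
\end{pro}

Indeed, for $\gh=0$ we obtain $G^{(2n+1)}\subset R$. Projecting onto $G/U\simeq R$ we deduce $G^{(2n+1)}=R^{(2n+1)}$. This group is trivial, since $l(R)\leq2\log_{2}(2n)\leq2n$ by lemma \ref{lem:levi} and theorem \ref{teo:newman}.

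The proposition is obvious for $\gh=\gu$. For the rest of the section fix a saturated ideal $\gh\neq\gu$. Let $\ga$ be the preimage in $\gu$ of the last nonzero term of the derived series of $\gu/\gh$. It is a $G$-invariant ideal such that $\gh\subsetneq\ga$ and $[\ga,\ga]\subset\gh$. The formula $[Z,fX]=Z(f)X+f[Z,X]$ implies that $\K\gh$ and $\K\ga$ are stable under brackets with elements of $\gu$. Hence $\gh'=\gu\cap\K\ga$ is a saturated ideal. Denote
\[ d=d(\gh'),\qquad r=d(\gh)-d\geq1,\qquad \M=\{f\in\K: X(f)=0\ \ \forall X\in\gh'\}. \]
The field $\M$ is $G$-invariant and it is also the field of first integrals of $\ga$. Choose $X^{1},\dots,X^{r}\in\ga$ whose classes form a base of $\K\ga/\K\gh$. We define $W$ as the $\M$-span of these classes. It has dimension $r$ over $\M$.

\begin{lem}
\label{lem:w}
\begin{enumerate}
\item If $Z\in\gh'$ and $[Z,\ga]\subset\gh$ then the class of $Z$ belongs to $W$.
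\item The space $W$ contains $\ga/\gh$ and $G$ acts semilinearly on $W$.
\item The group $\exp(\gh')$ acts trivially on $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z\equiv\sum a_{i}X^{i}$ modulo $\K\gh$. For any $Y\in\ga$ we have $0\equiv[Y,Z]\equiv\sum Y(a_{i})X^{i}$. Hence $a_{i}\in\M$, which is (1). In particular $W$ contains $\ga/\gh$. It is the $\M$-span of this $G$-invariant set, and (2) follows.

Let $Z\in\gh'$ and $a/b\in\M$, where $a,b$ are power series. Since $Z(a/b)=0$ we have $bZ^{j}(a)=aZ^{j}(b)$ for any $j\geq0$. Dividing by $j!$ and adding, we see that $\exp(Z)$ fixes $a/b$.
\end{proof}

We distinguish two cases, according to whether or not $\nu$ vanishes identically on $\M^{*}$.

\begin{lem}
\label{lem:red}
\begin{enumerate}
\item If $\nu(\M^{*})\neq\{0\}$ then $R^{(2d)}$ acts trivially on $\M$.
\item If $\nu(\M^{*})=\{0\}$ then $R^{(2d+2)}$ acts trivially on $\M$. If moreover $r=1$ then it acts trivially on $W$.
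\end{enumerate}
\end{lem}

\begin{proof}
An element $\eta\in R$ fixes $a/b\in\M$ if and only if $(\eta\cdot a)b=a(\eta\cdot b)$. It fixes the class of $X^{i}$ if and only if $(\eta\cdot X^{i}-X^{i})_{k}\in\gh_{k}$ for any $k$. These are algebraic conditions on $\eta$ at each jet level. Hence the kernels of the actions of $R$ on $\M$ and on $W$ are Zariski closed. An algebraic group has the same soluble length as any dense subgroup. By lemma \ref{lem:levi} it thus suffices to prove the statements with $R$ replaced by a finite subgroup $F$.

Consider the graded subring $\bigoplus_{j\in\Z}L_{j}$ of $\C(x_{1},\dots,x_{n})$ defined by
\[ L_{j}=\{\ini(f): f\in\M^{*},\ \nu(f)=j\}\cup\{0\}. \]
Its nonzero homogeneous elements are invertible. In particular $L_{0}$ is a field, and as a subfield of $\C(x_{1},\dots,x_{n})$ it is the function field of a rationally connected variety.

Suppose that $f_{1},\dots,f_{m}\in\M^{*}$ have algebraically independent initial forms. Then the wedge product of the differentials of these forms is nonzero, and it is the term of lowest order of $df_{1}\wedge\dots\wedge df_{m}$. So $df_{1},\dots,df_{m}$ are linearly independent over $\K$. They vanish on the space $\K\gh'$, of dimension $n-d$, and hence $m\leq d$.

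If $\nu(\M^{*})=\{0\}$ then $\ini:\M\to L_{0}$ is an isomorphism of fields, of transcendence degree at most $d$. We obtain (2) by applying theorem \ref{teo:fin} to the groups induced by $F$ on the line $\M$ and, when $r=1$, on the line $W$.

Suppose $\nu(\M^{*})=j\Z$ with $j>0$ and choose $0\neq\tau\in L_{j}$. The graded ring is $L_{0}[\tau,\tau^{-1}]$. Since $\tau$ is transcendental over $L_{0}$, the field $L_{0}$ has transcendence degree at most $d-1$. The group $F$ acts semilinearly on $L_{0}\tau$ through its linear parts. By theorem \ref{teo:fin} the group $F^{(2d)}$ acts trivially on $L_{0}\tau$, and then on every $L_{i}$. If some $\eta\in F^{(2d)}$ acted nontrivially on $\M$ then, having finite order, it would have an eigenvector $f\in\M^{*}$ with eigenvalue $\lambda\neq1$. But then $\ini(f)$ would be an eigenvector with eigenvalue $\lambda$ too. This proves (1).
\end{proof}

\begin{lem}
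\label{lem:line}
Suppose $r=1$ and $\nu(\M^{*})=\{0\}$. Then $\exp(\gh')$ acts trivially on $W$.
\end{lem}

\begin{proof}
Let $Z\in\gh'$. Since $[Z,X^{1}]\in\ga$, there is $c\in\M$ such that $[Z,X^{1}]\equiv cX^{1}$ modulo $\K\gh$. As $Z(c)=0$ we obtain $(\ad Z)^{j}X^{1}\equiv c^{j}X^{1}$ for any $j\geq 0$. Let $Y_{1},\dots,Y_{q}\in\gh$ be a base of $\K\gh$. Then
\[ Y_{1}\wedge\dots\wedge Y_{q}\wedge(\ad Z)^{j}X^{1}=c^{j}\,Y_{1}\wedge\dots\wedge Y_{q}\wedge X^{1}. \]
The left hand side tends to $0$ in the Krull topology, because $Z$ is nilpotent. Hence $c=0$ or $\nu(c)>0$, and the second option is excluded by hypothesis. So $[Z,X^{1}]\in\gh$, and $\exp(Z)\cdot X^{1}-X^{1}\in\gh$ by lemma \ref{lem:sat}(1). Since $\exp(Z)$ also fixes $\M$, it acts trivially on $W$.
\end{proof}

\begin{lem}
\label{lem:triv}
Suppose $G^{(2d+1)}\subset\exp(\gh')R$. Then $G^{(2d+2r)}$ acts trivially on $W$.
\end{lem}

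\begin{proof}
Projecting onto $R$ we obtain
\begin{equation}
\label{equ:proj}
G^{(k)}\subset\exp(\gh')R^{(k)}\quad\text{for any } k\geq2d+1 .
\end{equation}
Thus $G^{(2d+2)}$ acts trivially on $\M$ by lemmas \ref{lem:w} and \ref{lem:red}. If $r\geq2$ we conclude by lemma \ref{lem:semi} with $k=2d+2$.

Let $r=1$. If $\nu(\M^{*})\neq\{0\}$ then already $G^{(2d+1)}$ acts trivially on $\M$, by (\ref{equ:proj}) and lemma \ref{lem:red}(1). So it acts on $W$ by scalars, and its derived group acts trivially. If $\nu(\M^{*})=\{0\}$ then both $\exp(\gh')$ and $R^{(2d+2)}$ act trivially on $W$, by lemmas \ref{lem:line} and \ref{lem:red}(2). We conclude by (\ref{equ:proj}).
\end{proof}

\begin{proof}[Proof of prop. \ref{pro:desc}]
We argue by induction on $d(\gh)$. We can suppose $\gh\neq\gu$ and use the notations above. Since $d(\gh')<d(\gh)$, the proposition holds for $\gh'$. By lemma \ref{lem:triv} the group $N=G^{(2d+2r)}$ acts trivially on $W$.

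Let $\varphi\in N$ and write $\varphi=\exp(Z)\eta$ with $Z\in\gh'$ and $\eta\in R$. Denote by $\ga_{k}$ the image of $\ga$ in $\gu_{k}$. On the finite dimensional space $\ga_{k}/\gh_{k}$ the element $\varphi$ acts trivially, $\exp(Z)$ acts by the unipotent map $\exp(\ad Z)$, and $\eta$ acts by a semisimple map. These two maps are inverse to each other, so both are the identity. In particular the nilpotent map $\ad Z$ vanishes on $\ga_{k}/\gh_{k}$. This holds for any $k$. By lemma \ref{lem:sat}(1) we obtain that $[Z,\ga]\subset\gh$ and that $\eta$ acts trivially on $\ga/\gh$. Moreover $\eta=\exp(-Z)\varphi$ fixes $\M$. Using lemma \ref{lem:w} we deduce that the class of $Z$ belongs to $W$ and that $\eta$ acts trivially on $W$.

Let $\varphi'=\exp(Z')\eta'$ be another element of $N$. We have $Z'=\sum a_{i}X^{i}+Y$ with $a_{i}\in\M$ and $Y\in\K\gh$. Since $Z(a_{i})=0$ we get
\[ [Z,Z']=\sum_{i} a_{i}[Z,X^{i}]+[Z,Y]\in\gu\cap\K\gh=\gh . \]
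Furthermore $\eta$ and $\eta'$ fix the classes of $Z$ and $Z'$ modulo $\gu\cap\K\gh=\gh$. By lemma \ref{lem:sat}(3) the elements $\exp(Z)$ and $\exp(Z')$ commute with each other and with $\eta$ and $\eta'$ modulo $\exp(\gh)$. Hence $[\varphi,\varphi']\in\exp(\gh)[\eta,\eta']$. Therefore
\[ G^{(2d(\gh)+1)}=G^{(2d+2r+1)}=N^{(1)}\subset\exp(\gh)R . \qedhere \]
\end{proof}

\begin{rem}
The bound $2n+1$ holds for the solvable groups of automorphisms of $\Bbbk[[x_{1},\dots,x_{n}]]$ over any field $\Bbbk$ of characteristic $0$. Indeed a solvable group has a finitely generated subgroup of the same length. The coefficients of its elements lie in a countable field, which embeds in $\C$.
\end{rem}

\section{Examples}
\label{sec:exa}

The existence of groups of length $2n+1$ for $n\geq2$ is due to Rib\'on \cite{Ribon}. We include a short construction so that the proof of theorem \ref{teo:main} is complete.

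\begin{lem}
\label{lem:ex2}
There is a solvable subgroup of $\diff{2}$ of length $5$.
\end{lem}

\begin{proof}
Let $\Gamma\subset SL(2,\C)$ be the binary octahedral group. We have $l(\Gamma)=4$ and $\Gamma^{(3)}=\{\pm Id\}$. Let $V$ be the space of linear forms on $\C^{2}$. The maps
\[ x\mapsto\frac{Ax}{1+\lambda(x)},\qquad A\in\Gamma,\ \lambda\in V, \]
form a group $G\simeq V\rtimes\Gamma$. Since $[-Id,V]=V$, we obtain $G^{(j)}=V\rtimes\Gamma^{(j)}$ for $j\leq4$. Thus $G^{(4)}=V$ and $l(G)=5$.
\end{proof}

\begin{lem}
\label{lem:exn}
Let $G\subset\diff{n}$ be a solvable group of length $m\geq1$. Let $\tilde{G}\subset\diff{n+1}$ be the group of maps
\[ (x,y)\mapsto(\varphi(x),\,b(x)y+a(x)), \]
where $\varphi\in G$, $a,b\in\C\{x_{1},\dots,x_{n}\}$, $a(0)=0$ and $b(0)\neq0$. Then $l(\tilde{G})=m+2$.
\end{lem}

\begin{proof}
The kernel of $\tilde{G}\to G$ is metabelian, so $l(\tilde{G})\leq m+2$. We regard $G$ as the subgroup of $\tilde{G}$ given by $a=0$, $b=1$. For a germ $h(x)$ with $h(0)=0$ denote $\alpha_{h}=(x,y+h(x))$ and $\beta_{h}=(x,e^{h(x)}y)$. For $\varphi\in G$ we have
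\begin{equation}
\label{equ:com}
\varphi\alpha_{h}\varphi^{-1}\alpha_{h}^{-1}=\alpha_{\varphi\cdot h-h},\qquad
\varphi\beta_{h}\varphi^{-1}\beta_{h}^{-1}=\beta_{\varphi\cdot h-h}.
\end{equation}
Choose $g_{j}\in G^{(j)}\setminus G^{(j+1)}$ for $0\leq j<m$ and consider the element $\theta=(g_{m-1}-1)\cdots(g_{0}-1)$ of the group ring $\Z[G]$. A nonempty product $g_{j_{s}}\cdots g_{j_{1}}$ with $j_{s}>\dots>j_{1}$ does not belong to $G^{(j_{1}+1)}$. So the coefficient of the identity in $\theta$ is $\pm1$. By Dedekind's lemma on the linear independence of automorphisms, $\theta$ does not annihilate $\C\{x_{1},\dots,x_{n}\}$. It annihilates the constants, so there is $h_{0}$ with $h_{0}(0)=0$ and $h=\theta\cdot h_{0}\neq0$.

Applying (\ref{equ:com}) successively to $g_{0},\dots,g_{m-1}$ we see that $\alpha_{h}$ and $\beta_{h}$ belong to $\tilde{G}^{(m)}$. Their commutator $\beta_{h}\alpha_{h}\beta_{h}^{-1}\alpha_{h}^{-1}=\alpha_{(e^{h}-1)h}$ is nontrivial. Hence $l(\tilde{G})=m+2$.
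\end{proof}

Lemmas \ref{lem:ex2} and \ref{lem:exn} provide a solvable subgroup of $\diff{n}$ of length $2n+1$ for any $n\geq2$. This completes the proof of theorem \ref{teo:main}.

\end{document}
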